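\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[citecolor=blue,colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}_2}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{lemma}[Teo]{Lemma}
\newtheorem{prop}[Teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Teo]{Remark}

\title[Lawson-Osserman via codimension one]{The planar Lawson-Osserman conjecture via codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirsch, Mooney and Tione that Lipschitz weak solutions $u: B_1 \subset \R^2 \to \R^n$ of the minimal surface system are smooth. A square root of the Hopf differential reduces the problem to codimension one, where convexity takes the place of regularity estimates. The argument extends to $W^{1,2}$ solutions.
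\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 35B65, 49Q05, 53A10, 30C62.}

\section{Introduction}

A Lipschitz map $u: B_1 \subset \R^m \to \R^n$ induces on $B_1$ the metric $g = \mathrm{id}_m + Du^TDu$, and its graph has area $\int_{B_1}\sqrt{\det g}\,dx$. Varying the values of $u$ leads to the minimal surface system
\begin{equation}\label{outer}
\partial_i(\sqrt{\det g}\,g^{ij}\partial_j u^l) = 0, \quad l = 1,\dots,n,
\end{equation}
while varying the independent variable leads to
\begin{equation}\label{inner}
\partial_i(\sqrt{\det g}\,g^{ij}) = 0, \quad j = 1,\dots,m.
\end{equation}
Following \cite{HMT}, we call weak solutions of \eqref{outer} \emph{outer critical}, weak solutions of \eqref{inner} \emph{inner critical}, and weak solutions of both \emph{stationary}.

\medskip

For $C^2$ maps, \eqref{inner} follows from \eqref{outer} by the chain rule. Lawson and Osserman \cite[Conjecture 2.1]{LOA} predicted that this implication survives for Lipschitz maps. When $n = 1$ it does so for an elementary reason: the area is convex, so outer critical functions are minimizers. When $m,n \ge 2$ the area is only polyconvex, and polyconvexity alone gives no regularity \cite{LSP}. Hirsch, Mooney and Tione \cite{HMT} settled the planar case with the following result, of which we give a simpler proof.

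\begin{Teo}\label{main}
Let $m = 2$ and $n \ge 1$. Then every outer critical Lipschitz map is smooth, and hence stationary.
\end{Teo}

\begin{rem}
In arbitrary dimension, Tsai and Wang \cite[Corollary 5.2]{TW} have confirmed the conjecture under a restriction on the $2$-dilation of $u$.
\end{rem}

We know of two earlier proofs of Theorem \ref{main}. Both use isothermal coordinates to write $u = v\circ\phi$, with $\phi$ quasiconformal and $v$ harmonic. The original one \cite{HMT} then separates cases according to the rank of $Dv$. It relies on Monge-Amp\`ere regularity, a delicate matrix inequality, Gehring's lemma and the regularity of stationary graphs. A shorter one was recently found by the same authors \cite[Remark 1.4]{HMT2}, who observe that the Hopf differentials of $v$ and of $\psi = \phi^{-1}$ are opposite. They prove an ellipticity inequality for the Hopf differential on quasiconformal matrices, deduce that $\psi \in W^{2,2+\varepsilon}_{\loc}$, and differentiate the relation between the two differentials to find that $\psi$ is harmonic. That argument allows a right-hand side in \eqref{outer} and can be trimmed when there is none, but it still has to extract second derivatives of $\psi$ from ellipticity. One could instead quote H\'elein's theorem that a quasiconformal map with holomorphic Hopf differential is harmonic, see \cite{HEL} and \cite[Theorem 1.3]{IKO}, but this only moves the work elsewhere.

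\medskip

Our proof has no such regularity step. The metric enters \eqref{outer} and \eqref{inner} through the matrix $\sqrt{\det g}\,g^{-1}$, which for $m = 2$ depends only on the conformal class of $g$. The Hopf differential of $v$ is holomorphic, so away from isolated points it is locally a square. In other words, it is also the Hopf differential of a \emph{single} harmonic function $h$. It follows that the scalar function
\[
w = h\circ\phi
\]
induces the same conformal class as $u$, and is outer critical. By convexity $w$ is inner critical. But \eqref{inner} for $w$ and \eqref{inner} for $u$ are the same equation. In isothermal coordinates this equation says that $\psi$ is harmonic, and smoothness follows because the Jacobian of a planar harmonic homeomorphism cannot vanish \cite{LEW}.

We quote only the classical theory of isothermal coordinates, which the earlier proofs also need, and basic facts on harmonic functions. Beyond these, the one inequality in the proof is the convexity of $\sqrt{1+|p|^2}$. In particular, no regularity theory for the scalar minimal surface equation is used.

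\begin{rem}
We take from \cite{HMT} the factorization $u = v\circ\phi$ and the idea of discarding a discrete set. We take from \cite{HMT2} the use of the Hopf differential and the aim of showing that $\psi$ is harmonic with nonvanishing Jacobian. The square root is the classical Weierstrass-Enneper device for lifting a planar harmonic map to a minimal graph in $\R^3$, see \cite[Chapter 10]{DUR}, and \cite[Section 7.2]{MY} for a recent application. Similarly, Schoen \cite{SCH} makes a map with holomorphic Hopf differential conformal by adding harmonic components, in his proof of the regularity of stationary harmonic maps from surfaces. What appears to be new here is to perform the lift before $\psi$ is known to be harmonic, and so to deduce the conjecture from its case $n = 1$.
\end{rem}

\begin{rem}
The Lipschitz bound serves only to set up the isothermal coordinates. As a result, the proof extends to outer critical maps of class $W^{1,2}$, whereas the theorem fails in $W^{1,p}$ for $p < 2$. For the homogeneous planar system, this addresses a question raised in \cite[Section 1]{HMT2}.
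\end{rem}

Here is the plan of the paper. Section \ref{s:prel} collects the classical tools. In Section \ref{s:main} we derive Theorem \ref{main} from the construction of $w$ and from the inner criticality of scalar solutions, which are established in Sections \ref{s:red} and \ref{s:one}. Section \ref{s:sob}, which is not needed for Theorem \ref{main}, treats $W^{1,2}$ solutions. The Appendix recalls the proof of Lewy's theorem.

\section{Preliminaries and notation}\label{s:prel}

\subsection{Notation}
From now on $m = 2$, and we identify $\R^2$ with $\C$. The gradient of a map into $\R^k$ is a $k\times 2$ matrix, so the gradient of a scalar function is a row vector. The divergence acts on each row and is understood in the sense of distributions. We write $(a,b)$ for the scalar product of vectors, $\langle X,Y\rangle = \tr(X^TY)$ for that of matrices, and $|\cdot|$ for both norms. A subset of an open set $U$ is \emph{discrete} if it has no accumulation point in $U$.

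\subsection{The area functional}
For any $k \ge 1$ and $Z \in \R^{k\times 2}$, set
\[
g(Z) \doteq \id + Z^TZ, \qquad B(Z) \doteq \sqrt{\det g(Z)}\,g(Z)^{-1}.
\]
Then \eqref{outer} reads $\dv(Du\,B(Du)) = 0$ and \eqref{inner} reads $\dv(B(Du)) = 0$. Since $g(Z)$ is a $2\times 2$ matrix,
\begin{equation}\label{scale}
B(Z) = \sqrt{\det G}\,G^{-1} \quad \text{whenever $G$ is a positive multiple of $g(Z)$.}
\end{equation}
For a row vector $p \in \R^{1\times 2}$ we have
\begin{equation}\label{Bp}
B(p) = \sqrt{1+|p|^2}\,\id - \frac{p^Tp}{\sqrt{1+|p|^2}}, \qquad p\,B(p) = \frac{p}{\sqrt{1+|p|^2}}.
\end{equation}

\subsection{Quasiconformal mappings}
We use Morrey's theorem \cite{MOR} on isothermal coordinates for measurable metrics, in the following form.

\begin{Teo}\label{thm:iso}
Let $g$ be a measurable field of symmetric matrices on $B_1$ with $\id \le g \le \Lambda\,\id$ for a constant $\Lambda$. There is a homeomorphism $\phi \in W^{1,2}_{\loc}(B_1,\R^2)$ of $B_1$ onto an open set $U \subset \R^2$ such that:
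\begin{enumerate}
\item\label{iso1} almost everywhere, $\det D\phi > 0$ and $D\phi^TD\phi$ is a positive multiple of $g$;
\item\label{iso2} for every open $V \subset U$, the map $h \mapsto h\circ\phi$ is a bijection from $W^{1,2}_{\loc}(V)$ to $W^{1,2}_{\loc}(\phi^{-1}(V))$, and $D(h\circ\phi) = (Dh\circ\phi)D\phi$ a.e.;
\item\label{iso3} $\int_{B_1}(f\circ\phi)\det D\phi\,dx = \int_U f\,dy$ for every $f \in L^1(U)$.
\end{enumerate}
\end{Teo}

A quasiconformal map satisfying \eqref{iso1} is provided by \cite[Theorems 5.3.4 and 10.1.1]{AIM} and \cite[Theorem 7.2]{BI}. Every quasiconformal map satisfies \eqref{iso2} and \eqref{iso3}, see \cite[Theorem 9.1 and Lemma 9.6]{BI} and \cite[Section 3.8]{AIM}. The next lemma is the conformal invariance of the Laplace equation, which also underlies \cite[Lemma 4.1]{HMT}.

\begin{lemma}\label{lem:inv}
Let $u \in \Lip(B_1,\R^n)$, let $\phi$ be given by Theorem \ref{thm:iso} for $g = g(Du)$, and set $\psi \doteq \phi^{-1}$. If $V \subset U$ is open and $\theta \in W^{1,2}_{\loc}(\psi(V))$ is continuous, then
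\[
\dv(D\theta\,B(Du)) = 0 \text{ in } \psi(V) \quad\Longleftrightarrow\quad \theta\circ\psi \text{ is harmonic in } V.
\]
\end{lemma}
\begin{proof}
Taking $G = D\phi^TD\phi$ in \eqref{scale} gives $D\phi\,B(Du)\,D\phi^T = \det(D\phi)\,\id$. By the chain rule and a change of variables,
\begin{equation}\label{dir}
\int_{\psi(V)}\langle D\theta\,B(Du), D(\eta\circ\phi)\rangle\,dx = \int_V\langle D(\theta\circ\psi), D\eta\rangle\,dy
\end{equation}
for every compactly supported $\eta \in W^{1,2}(V)$. As $\eta$ varies, $\eta\circ\phi$ runs through all compactly supported functions in $W^{1,2}(\psi(V))$. These are admissible test functions because $B(Du)$ is bounded. The equivalence now follows from Weyl's lemma.
\end{proof}

\subsection{Harmonic mappings}
The \emph{Hopf differential} of a map $v: U \to \R^k$ is the function
\begin{equation}\label{hopf}
H_v \doteq \sum_{l=1}^k(\partial_1v^l - i\,\partial_2v^l)^2 = |\partial_1v|^2 - |\partial_2v|^2 - 2i\,(\partial_1v,\partial_2v).
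\end{equation}
By the first expression, $H_v$ is holomorphic when $v$ is harmonic. By the second, $H_v$ determines the matrix $Dv^TDv$ up to the addition of a multiple of $\id$. We also need Lewy's theorem \cite{LEW}, whose short proof is recalled in Appendix \ref{s:app}.

\begin{lemma}\label{lem:lewy}
If $\psi$ is a harmonic homeomorphism between open subsets of $\R^2$, then $\det D\psi$ vanishes nowhere.
\end{lemma}

\section{Main Theorem and strategy}\label{s:main}

We prove Theorem \ref{main} in the following form. The two ingredients still missing, Proposition \ref{prop:red} and Lemma \ref{lem:one}, are supplied in the next two sections.

\begin{Teo}\label{MT}
If $u \in \Lip(B_1,\R^n)$ satisfies $\dv(Du\,B(Du)) = 0$ in $B_1 \subset \R^2$, then $u$ is real analytic and $\dv(B(Du)) = 0$ in $B_1$.
\end{Teo}
\begin{proof}
Let $\phi: B_1 \to U$ and $\psi = \phi^{-1}$ be as in Lemma \ref{lem:inv}. Applied to the components of $u$, that lemma shows that $v \doteq u\circ\psi$ is harmonic in $U$. Hence $H_v$ is holomorphic.

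\medskip
\noindent\fbox{Step 1: Inner criticality.} Let $S$ be the zero set of $H_v$ if $H_v \not\equiv 0$, and let $S \doteq \emptyset$ otherwise. Since $U$ is connected, $S$ is discrete. Fix an open disc $V \subset U\setminus S$. In either case $H_v$ has a holomorphic square root in $V$. From it, Proposition \ref{prop:red} produces a scalar function $w \in W^{1,2}_{\loc}(\psi(V))$ which is outer critical and satisfies $B(Dw) = B(Du)$. By Lemma \ref{lem:one}, $w$ is inner critical. Therefore
\begin{equation}\label{divB}
\dv(B(Du)) = \dv(B(Dw)) = 0 \quad \text{in } \psi(V).
\end{equation}

\medskip
\noindent\fbox{Step 2: Smoothness.} The $j$-th row of $B(Du)$ is $D\theta\,B(Du)$ for $\theta(x) = x_j$. Thus \eqref{divB} and Lemma \ref{lem:inv} show that both components of $\psi$ are harmonic in $V$. Since $V$ was arbitrary, $\psi$ is harmonic in $U\setminus S$. Since $\psi$ is continuous and $S$ is discrete, $\psi$ is harmonic in all of $U$. By Lemma \ref{lem:lewy} and the inverse function theorem, $\phi$ is real analytic, and then so is $u = v\circ\phi$. Finally, $\dv(B(Du))$ vanishes outside the discrete set $\psi(S)$ by \eqref{divB}, hence everywhere by continuity.
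\end{proof}

\section{From arbitrary codimension to codimension one}\label{s:red}

In this section we construct the scalar function $w$.

\begin{prop}\label{prop:red}
Let $u,\phi,\psi$ be as in Lemma \ref{lem:inv}, and suppose that $v = u\circ\psi$ is harmonic. Let $V \subset U$ be a disc in which $H_v$ has a holomorphic square root. Then there is a scalar function $w \in W^{1,2}_{\loc}(\psi(V))$ such that
\[
B(Dw) = B(Du) \text{ a.e.} \quad\text{and}\quad \dv(Dw\,B(Dw)) = 0 \quad \text{in } \psi(V).
\]
\end{prop}
\begin{proof}
Choose a holomorphic function $F$ on $V$ with $(F')^2 = H_v$, and set
\[
h \doteq \re F, \qquad w \doteq h\circ\phi \in W^{1,2}_{\loc}(\psi(V)).
\]
Since $\partial_1h - i\,\partial_2h = F'$, we have $H_h = H_v$. By \eqref{hopf}, there is a real function $\lambda$ on $V$ with
\[
Dh^TDh = Dv^TDv + \lambda\,\id.
\]
Now $Dw = (Dh\circ\phi)D\phi$ and $Du = (Dv\circ\phi)D\phi$, so
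\[
g(Dw) = g(Du) + (\lambda\circ\phi)\,D\phi^TD\phi \quad \text{a.e. in } \psi(V).
\]
By Theorem \ref{thm:iso}\eqref{iso1}, the right-hand side is a multiple of $g(Du)$. The factor is positive, because $g(Dw)$ and $g(Du)$ are both positive definite. Hence $B(Dw) = B(Du)$ by \eqref{scale}. As $w\circ\psi = h$ is harmonic, Lemma \ref{lem:inv} gives $\dv(Dw\,B(Dw)) = \dv(Dw\,B(Du)) = 0$.
\end{proof}

\section{From outer to inner variations in codimension one}\label{s:one}

The following lemma is the well-known case $n = 1$ of the conjecture. We include a proof to make clear that it needs nothing but convexity.

\begin{lemma}\label{lem:one}
Let $\Omega \subset \R^2$ be open. If a scalar function $w \in W^{1,2}_{\loc}(\Omega)$ satisfies $\dv(Dw\,B(Dw)) = 0$ in $\Omega$, then $\dv(B(Dw)) = 0$ in $\Omega$.
\end{lemma}
\begin{proof}
Set $a \doteq \sqrt{1+|Dw|^2}$ and $X \doteq Dw/a$. By \eqref{Bp}, the bounded field $X$ is divergence-free. Fix $j \in \{1,2\}$ and a nonnegative $\eta \in C_c^\infty(\Omega)$. For small $t \in \R$ and any function $f$, write $f_t(x) \doteq f(x+te_j)$. The convexity of $\sqrt{1+|p|^2}$ gives
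\[
a_t - a - \langle X, D(w_t - w)\rangle \ge 0.
\]
We multiply by $\eta$ and integrate. Moving the translation from $a$ to $\eta$, and testing $\dv X = 0$ with $\eta(w_t-w)$, we find
\[
\int_\Omega a\,(\eta_{-t} - \eta) + (w_t - w)\langle X, D\eta\rangle\,dx \ge 0.
\]
As $t \to 0$, we have $(\eta_{-t}-\eta)/t \to -\partial_j\eta$ uniformly and $(w_t-w)/t \to \partial_jw$ in $L^2_{\loc}$. Since $t$ may have either sign,
\[
\int_\Omega a\,\partial_j\eta - \partial_jw\,\langle X, D\eta\rangle\,dx = 0.
\]
Every test function is a difference of two nonnegative ones, so this holds for all $\eta \in C_c^\infty(\Omega)$. By \eqref{Bp}, it says that the $j$-th row of $B(Dw)$ is divergence-free.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Regularity for Sobolev solutions}\label{s:sob}

We now remove the Lipschitz assumption. Only the isothermal coordinates need to be revisited, and for this we quote two further results.
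\begin{enumerate}[(a)]
\item Let $f \in W^{1,2}(B_1,\R^2)$ be nonconstant, with $|Df|^2 \le K\det Df$ a.e. for some $K \in L^1(B_1)$, $K \ge 1$. Then $f = P\circ\phi$ a.e., where $\phi$ is a homeomorphism of $B_1$ onto an open set $U \subset \R^2$, $\phi^{-1} \in W^{1,2}_{\loc}(U,\R^2)$, and $P$ is holomorphic in $U$. This is due to Iwaniec and \v{S}ver\'ak \cite[Theorem 1]{IS}.
\item A $W^{1,2}_{\loc}$ homeomorphism between planar domains is differentiable a.e., maps null sets to null sets, and satisfies the change of variables formula, see \cite[Section 3.3]{AIM}.
\end{enumerate}

\begin{Teo}\label{thm:sob}
If $u \in W^{1,2}(B_1,\R^n)$ satisfies $\dv(Du\,B(Du)) = 0$ in $B_1 \subset \R^2$, then $u$ agrees a.e. with a real analytic map.
\end{Teo}
\begin{proof}
Write $B$ for $B(Du)$. Let $\lambda_1 \ge \lambda_2 \ge 0$ be the singular values of $Du$, and set $\kappa \doteq \sqrt{(1+\lambda_1^2)/(1+\lambda_2^2)}$. Then $B$ has eigenvalues $1/\kappa$ and $\kappa$, while $Du\,B$ has singular values $\lambda_1/\kappa$ and $\lambda_2\kappa$. All four are at most $\sqrt{1+\lambda_1^2}$, so $B$ and $Du\,B$ belong to $L^2$.

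\medskip
\noindent\fbox{Step 1: Isothermal coordinates.} Let $J \doteq \left(\begin{smallmatrix} 0 & 1\\ -1 & 0\end{smallmatrix}\right)$. The equation provides $\tilde u \in W^{1,2}(B_1,\R^n)$ with $D\tilde u = Du\,BJ$. Since $JBJ^T = B^{-1}$, the matrix $M$ with rows $p \neq 0$ and $pBJ$ satisfies $\det M = \langle pB,p\rangle > 0$ and $MBM^T = \det(M)\,\id$. Equivalently,
\begin{equation}\label{MM}
M^TM = \det(M)\,B^{-1},
\end{equation}
and this also holds for $p = 0$. Taking traces, we see that (a) applies, with $K = \tr B^{-1} = \tr B$, to each nonconstant map $f^l \doteq (u^l,\tilde u^l)$. In particular, we may take $u$ and $\tilde u$ continuous.

We may assume that $u^1$ is not constant. Write $f^1 = P\circ\phi$ as in (a), set $\psi \doteq \phi^{-1}$, and let $S_0$ be the discrete set $\{P' = 0\}$. On $\psi(U\setminus S_0)$, the map $\phi$ is locally $f^1$ followed by a conformal map. Hence $\phi$ is of class $W^{1,2}_{\loc}$ there, and $M = D\phi$ satisfies \eqref{MM} a.e. By (b) we have $(D\psi\circ\phi)D\phi = \id$ a.e., so $D\phi$ is invertible a.e. Thus Theorem \ref{thm:iso}\eqref{iso1} holds for $g = g(Du)$.

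\medskip
\noindent\fbox{Step 2: A substitute for Lemma \ref{lem:inv}.} Let $V \subset U\setminus S_0$ be a disc. Suppose first that $h$ is harmonic in $V$, with conjugate $\tilde h$, so that $D\tilde h = Dh\,J$. From \eqref{MM} and the identity $M^TJM = \det(M)J$ we get $D\phi\,BJ = JD\phi$. Hence $D(h\circ\phi)BJ = D(\tilde h\circ\phi)$, and so $\dv(D(h\circ\phi)B) = 0$ in $\psi(V)$.

Conversely, let $\theta \in W^{1,2}(\psi(V))$ be continuous, with $D\theta\,B$ divergence-free and in $L^2$. Let $\theta_k$ be mollifications of $\theta$. Then $\theta_k\circ\psi \to \theta\circ\psi$ locally uniformly. Moreover, $|D\psi\circ\phi|\det D\phi = |D\phi|$, so for every compact $E \subset V$
\[
\int_E|(D\theta_k - D\theta)\circ\psi|\,|D\psi|\,dy = \int_{\psi(E)}|D\theta_k - D\theta|\,|D\phi|\,dx \to 0.
\]
Thus $\theta\circ\psi \in W^{1,1}_{\loc}(V)$, with gradient $(D\theta\circ\psi)D\psi$, and \eqref{dir} follows as before for $\eta \in C_c^\infty(V)$. Its left-hand side vanishes, since $\eta\circ\phi$ is a compactly supported $W^{1,2}$ function. By Weyl's lemma, $\theta\circ\psi$ is harmonic in $V$.

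\medskip
\noindent\fbox{Step 3: Conclusion.} By Step 2 with $\theta = u^l$, the continuous map $v \doteq u\circ\psi$ is harmonic in $U\setminus S_0$, hence in $U$. The proofs of Proposition \ref{prop:red} and Theorem \ref{MT} now apply with $S\cup S_0$ in place of $S$. Indeed, their only other uses of Lemma \ref{lem:inv} are for $\theta = h\circ\phi$ and for $\theta = x_j$, and Step 2 covers both.
\end{proof}

\begin{rem}
For $n \ge 2$ the exponent $2$ is sharp. Consider $u(x) \doteq \sqrt{1+|x|^2}\,x/|x|$, the gradient of J\"orgens' singular solution of the Monge-Amp\`ere equation \cite{JOR}. This map lies in $W^{1,p}(B_1,\R^2)$ for all $p < 2$ and has no limit at the origin. For $x \neq 0$, the matrix $Z = Du(x)$ is symmetric and positive definite with $\det Z = 1$, so $g(Z) = (\tr Z)Z$ by the Cayley-Hamilton theorem. By \eqref{scale}, $Du\,B(Du) = \id$ a.e., which is divergence-free.
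\end{rem}

\appendix

\section{Proof of Lemma \ref{lem:lewy}}\label{s:app}

\begin{proof}
Suppose that $\det D\psi(y_0) = 0$. Then for some unit vector $e$, the harmonic function $f \doteq (e,\psi - \psi(y_0))$ vanishes at $y_0$ together with its gradient. It is not identically zero near $y_0$, because $\psi$ is open. So near $y_0$ it is the real part of a holomorphic function with a zero of some order $k \ge 2$. That is, $f = \re\zeta^k$ in a suitable holomorphic coordinate $\zeta$ centered at $y_0$. The set $\{f = 0\}$ therefore contains $2k \ge 4$ arcs which start at $y_0$ and are otherwise disjoint. Their images under $\psi$ are nondegenerate segments of a single line, with common endpoint $\psi(y_0)$. Two of these segments must overlap, which contradicts the injectivity of $\psi$.
\end{proof}

\end{document}
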